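\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Theorem}
\newtheorem*{mainc}{Corollary}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\sys}{sys}

\begin{document}
\title{Square-root bounds for lifting curves on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A primitive closed curve with $i$ self-intersections on an orientable surface, whose spirals have fewer than $s$ turns, lifts to a simple curve in a covering of degree at most $C\sqrt{s(i+1)}$. The constant $C$ is independent of the surface, and the bound is optimal for all $s$ and $i$ up to the value of $C$. We also show that a primitive closed geodesic lifts simply in degree at most an absolute constant times its length divided by the systole, and that every essential curve has a non-closed lift in a covering of degree at most $C\sqrt{i+1}$.
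\end{abstract}

\maketitle

\section*{Introduction}

Let $\Sigma$ be a compact, connected, orientable surface with $\chi(\Sigma)<0$, and let $\alpha$ be a closed curve on $\Sigma$ that is essential, that is, not null-homotopic. This paper compares three numbers:

\begin{itemize}
\item $i(\alpha)$, the least number of double points of a generic curve homotopic to $\alpha$.
\item $d(\alpha)$, the least degree of a covering in which $\alpha$ has a closed lift homotopic to a simple curve.
\item $r(\alpha)$, the least degree of a covering in which some lift of $\alpha$ is not closed.
\end{itemize}

The number $d(\alpha)$ is finite by Scott's theorem \cite{S}, and Rivin \cite{R} asked for bounds in terms of $i(\alpha)$. Patel \cite{P} bounded $d(\alpha)$ linearly in hyperbolic length, and Aougab, Gaster, Patel and Sapir \cite{AGPS} bounded it linearly in $i(\alpha)$, with a constant depending on $\Sigma$. Arenas and Neumann-Coto \cite{AN} removed this dependence: they proved that $d(\alpha)$ and $r(\alpha)$ are at most $5(i(\alpha)+1)$, and asked whether the bound for $r(\alpha)$ can be improved.

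For $d(\alpha)$ a linear bound is the best possible, because of Gaster's curves \cite{G}, which spiral many times around a simple curve and then leave on the side they came from. On the other hand, Aougab and Gaster \cite{AG} showed that a random curve on a fixed closed surface has $d(\alpha)=O(\sqrt{i(\alpha)})$. We prove that spiralling is the only thing that can make $d(\alpha)$ exceed the square root, for every curve on every surface.

Let $s(\alpha)$ be one more than the largest number of turns that $\alpha$ makes around a simple curve without crossing it (Section 1 has the precise definition). A curve is \emph{primitive} if it is not homotopic to a proper power. Throughout the paper $C$ denotes an absolute constant, which may change from one occurrence to the next.

\begin{main}
Every primitive curve satisfies
\[ s(\alpha)\leq d(\alpha)\leq C\sqrt{s(\alpha)\,(i(\alpha)+1)}. \]
For all integers $2\leq s\leq k$, some surface carries a primitive curve with $s(\alpha)\leq s$, $i(\alpha)\leq k$ and $d(\alpha)\geq\frac12\sqrt{sk}$.
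\end{main}

In particular, $d(\alpha)$ is comparable to $i(\alpha)$ exactly when $s(\alpha)$ is. The same construction gives a geometric bound, which was known from \cite{P} and \cite{G} with a constant depending on the topology of $\Sigma$.

\begin{main}
For every hyperbolic metric on $\Sigma$ with geodesic boundary, every primitive closed geodesic satisfies $d(\alpha)\leq C\len(\alpha)/\sys(\Sigma)$.
\end{main}

Here $\sys(\Sigma)$ is the length of the shortest closed geodesic, boundary curves included. For $r(\alpha)$, spirals turn out to be no obstacle. Recall that an \emph{elevation of degree $q$} of $\alpha$ is a lift of $\alpha^q$ that closes up after $q$ rounds and not before.

\begin{main}
For every $q\geq1$, a primitive curve $\alpha$ has an elevation of degree $q$ in a covering of degree at most $Cq\sqrt{i(\alpha)+1}$.
\end{main}

\begin{mainc}
Every essential curve satisfies $r(\alpha)\leq C\sqrt{i(\alpha)+1}$.
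\end{mainc}

This answers the question about $r(\alpha)$ in \cite{AN}. That paper also asks whether $d(\alpha')\leq d(\alpha)$ whenever $\alpha'$ is a subloop of $\alpha$. We give examples with $d(\alpha)=2$ and $d(\alpha')$ arbitrarily large.

We do not determine the true growth of $r(\alpha)$, and we do not expect the exponent $\frac12$ to be optimal there. Any smaller exponent, even on a pair of pants, would imply that the laws of symmetric groups have superlinear length. See \cite{BMM} for that problem, on which we make no progress.

\bigskip

{\sl Plan of the paper.}

\bigskip

Section 1 estimates the spirals of a curve and gives the examples. It then cuts $\Sigma$ along curves that meet $\alpha$ only $O(\sqrt{i(\alpha)})$ times in total, so that every piece has a spine each of whose edges is used $O(\sqrt{i(\alpha)})$ times. The cuts are level sets of the number of crossings needed to reach the boundary, an idea related to the peelings of \cite{AN} and to the separator theorem of Lipton and Tarjan \cite{LT}. With constants depending on $\Sigma$, a pants decomposition serving a similar purpose, and estimates for spirals similar to ours, are due to Sapir and are used in \cite{AGPS}.

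Section 2 constructs the coverings. Over one piece we extend an immersed graph to a covering, as in Stallings' proof of M.~Hall's theorem \cite{St}. The main difficulty is to make the coverings of arbitrarily many pieces fit together without the degree growing from one piece to the next. Lemma \ref{complete} does this at the cost of a factor $72$.

\section{Spirals and decompositions}

Give $\Sigma$ a hyperbolic metric with geodesic boundary. Unless we say otherwise, $\alpha$ is primitive, and
\[ i=i(\alpha),\qquad R=\lceil\sqrt{i+1}\,\rceil. \]
The \emph{axes} of $\alpha$ are the lifts of its geodesic to the universal covering.

\begin{lemma}\label{clique}
If $\alpha$ has $n$ axes that cross pairwise, then $d(\alpha)\geq n$.
\end{lemma}

\begin{proof}
Suppose that the axis $A$ projects to a simple geodesic in the covering given by a subgroup $H$. If $g_1A$ crosses $g_2A$, then $A$ crosses $g_1^{-1}g_2A$, so $g_1H\neq g_2H$. Hence $H$ has at least $n$ cosets.
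\end{proof}

Let $\gamma$ be a simple closed geodesic, possibly in $\partial\Sigma$. Choose an axis $L$ of $\gamma$, a generator $g$ of its stabilizer, and a side of $L$. An axis $A$ of $\alpha$ lying on that side has $\tau$ \emph{turns} if it crosses exactly $\tau$ of the lines $gA,g^2A,\dots$. These are necessarily $gA,\dots,g^\tau A$. A \emph{spiral} on that side of $\gamma$ is a $\langle g\rangle$-orbit of axes with at least two turns. Letting $\gamma$ and the side vary, we define:

\begin{itemize}
\item $s(\alpha)$ is one more than the largest number of turns of an axis.
\item $t(\alpha)$ is the largest value of the total number of turns of the spirals on one side of one geodesic $\gamma$.
\end{itemize}

Neither number depends on the metric. Since $A,gA,\dots,g^\tau A$ cross pairwise, Lemma \ref{clique} gives $d(\alpha)\geq s(\alpha)$, which is Gaster's argument.

\begin{lemma}\label{spirals}
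Let $\tau_1\geq\tau_2\geq\cdots$ be the numbers of turns of the spirals on one side of a simple closed geodesic $\gamma$. Then
\[ \sum\tau_j\leq\sqrt{2s(\alpha)\,i},\qquad \sum\tau_j\leq\frac{2\len(\alpha)}{\sys(\Sigma)},\qquad \sum\log\tau_j\leq CR. \]
\end{lemma}

\begin{proof}
Take $L$ to be the imaginary axis in the upper half-plane, with $g(z)=e^\ell z$ and with the chosen side on the right. By the collar lemma \cite{B}, the sector
\[ 0<\operatorname{Re}z/|z|<1/\cosh(\ell/2) \]
covers an embedded half-collar of $\gamma$.

After a dilation, an axis with $\tau\geq2$ turns has endpoints $e^{\pm a}$ with $2a>\tau\ell$, and its equation is $|z|^2-2\cosh(a)\operatorname{Re}z+1=0$. It enters and leaves the sector at $|z|=e^{\pm\rho}$, where
\[ \cosh\rho=\frac{\cosh a}{\cosh(\ell/2)}\geq\cosh(a-\ell/2). \]
So in the coordinate $\log|z|/\ell$, the $j$-th spiral contains an arc in the sector with endpoints $u_j<v_j$ satisfying $v_j-u_j>\tau_j-1$. These arcs project to non-overlapping segments of the geodesic $\alpha$, of lengths at least $(\tau_j-1)\ell\geq\tau_j\sys(\Sigma)/2$. This proves the second inequality.

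For each ordered pair $(j,k)$, including $j=k$, at least $\min(\tau_j,\tau_k)-1$ integers $m$ satisfy $u_j<u_k+m<v_j<v_k+m$. Each such triple $(j,k,m)$ gives a different pair of strands of $\alpha$ crossing in the half-collar. Therefore
\[ \sum_{j,k}\min(\tau_j,\tau_k)\leq2i. \]
The first inequality follows because $\min(\tau_j,\tau_k)\geq\tau_j\tau_k/s(\alpha)$. We also get $j^2\tau_j\leq2i$. So there are at most $\sqrt i$ spirals, and $\sum\log\tau_j\leq\sum_{j\leq\sqrt i}\log(2i/j^2)\leq CR$.
\end{proof}

In the next two examples, $\Sigma$ is an orientable surface made by attaching bands to an annulus, and $\alpha$ runs once along each band. The universal covering is a tree of strips joined by bands. Each lifted band carries only one lift of $\alpha$, so two lifts visit at most one common strip. Their axes cross exactly when they visit a common strip and their arcs in it have linked endpoints.

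\medskip

Example. \textit{The bound $\sqrt{s(\alpha)i(\alpha)}$ is attained.} Let $s\geq2$ and $b\geq1$. In the strip $\mathbb R\times[0,s]$, draw the semicircles of diameter $s-\frac12$ with left endpoints $(j/2b,0)$, for $0\leq j<b$. Project them to $\mathbb R/\mathbb Z\times[0,s]$ and join them by $b$ bands into one curve $\alpha$. Then $i(\alpha)\leq b^2s$. The translates of the semicircles by $0,1,\dots,s-1$ cross pairwise, so $d(\alpha)\geq bs$.

If three axes $A,gA,g^2A$ cross pairwise, they visit a common strip. This is the only strip common to $A$ and $gA$, and the only one common to $gA$ and $g^2A$, so $g$ preserves it. It follows that $s(\alpha)=s$. Given $k\geq s$, the choice $b=\lfloor\sqrt{k/s}\rfloor$ yields $i(\alpha)\leq k$ and $d(\alpha)\geq\frac12\sqrt{sk}$.

\medskip

Example. \textit{A subloop can need a much larger degree than the whole curve.} Let $k\geq1$. In $\mathbb R/\mathbb Z\times[0,1]$ take the images of the segment from $(0,0)$ to $(0,1)$ and of the segment from $(k+\frac12,1)$ to $(\frac12,0)$. Join their top ends by one band and their bottom ends by another. The resulting curve $\alpha$ has $k$ double points, which is the minimum in its class. It lifts to an embedding in the double covering that changes sheets along both bands, so $d(\alpha)=2$.

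Let $\alpha'$ be the subloop that starts at the lowest double point and goes through the top band. One of its lifts enters the strip at $(k+\frac12,1)$ and leaves at $(1,1)$. The translates of this lift by $0,\dots,k-1$ are pairwise linked, so $d(\alpha')\geq k$.

\medskip

We now cut the surface. Represent $\alpha$ by a small generic perturbation of its geodesic. It has $i$ double points, and its lifts to the universal covering are embedded lines, any two of which meet at most once.

If $\Sigma$ has boundary, put $\Sigma_0=\Sigma$. If $\Sigma$ is closed, we use the following result of \cite[Section 1]{AN}: there is an essential simple closed curve $\lambda_0$ that crosses $\alpha$ at most $2\sqrt i+1$ times. In this case $\Sigma_0$ is $\Sigma$ cut along $\lambda_0$.

\begin{lemma}\label{cut}
There are disjoint connected subsurfaces of $\Sigma_0$, called pieces, with negative Euler characteristic and essential boundary, whose complement consists of collars of $\partial\Sigma_0$ and of inner annuli joining two boundary curves of pieces. Each piece can be given a height, and each of its boundary curves can be labelled upper or lower, so that:
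\begin{enumerate}
\item $\alpha$ crosses the boundaries of the pieces at most $CR$ times in total.
\item In each piece $P$, every point of $P-\alpha$ is joined within $P$ to a lower curve by a path that crosses $\alpha$ at most $CR$ times.
\item If one side of an inner annulus is a lower curve of $P$, then the other side is an upper curve of a piece of smaller height.
\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{depth} of a region of $\Sigma_0-\alpha$ is the least number of crossings with $\alpha$ of a path from it to $\partial\Sigma_0$. Let $F_j$ be the closure of the union of the regions of depth at most $j$. Choose thin regular neighbourhoods $U_j$ of the $F_j$, each in the interior of the next, and let $\Lambda_j=\partial U_j-\partial\Sigma_0$.

View $\alpha$ as a graph. The crossings of $\Lambda_j$ with $\alpha$ correspond to the ends, at double points in $F_j$, of edges not contained in $F_j$. If a double point first appears in $F_j$, then at least two of its four edge-ends lie in $F_j$, and all four lie in $F_{j+1}$. Hence $\sum_j|\Lambda_j\cap\alpha|\leq2i$. So for some residue class of $j$ modulo $R$, the union $\Lambda$ of the corresponding $\Lambda_j$ crosses $\alpha$ at most $2R$ times.

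The curves of $\Lambda$ cut $\Sigma_0$ into \emph{layers}. Each layer is the closure of a component of some $U_j-U_{j-R}$, where $U_{j-R}$ is empty if $j<R$, and we give it height $j$. Its boundary curves in $\Lambda_j$ are upper and the others are lower. From any point of a layer, we can enter a region of depth at most $j$ with at most two crossings and then decrease the depth one step at a time. This reaches a lower curve with at most $R+2$ crossings.

An inessential curve of $\Lambda_j$ bounds a disc in $\Sigma_0$. The disc lies on the side away from $U_j$, because every component of $U_j$ meets $\partial\Sigma_0$. So if we cut only along the essential curves of $\Lambda$, each component is a layer with discs attached to some of its upper curves. It inherits the height and the labels of that layer. In such a disc, $\alpha$ consists of at most $R$ embedded arcs, any two crossing at most once. By walking beside one arc we can leave the disc with at most $R$ crossings. Thus every component satisfies (2), and in particular it has a lower curve.

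The pieces are the components that are not annuli, shrunk slightly. Then (1) and (2) hold. Crossing a lower curve that is not in $\partial\Sigma_0$ takes us through an upper curve into a component of smaller height. If that component is an annulus, its other boundary curve must be lower, and we continue. This proves (3).
\end{proof}

A family of disjoint arcs that cuts a piece $P$ into hexagons is dual to a trivalent spine $G_P$. We write $e^*$ for the arc dual to the edge $e$. Each boundary curve of $P$ runs parallel to a cyclically reduced edge path $f$, called a \emph{face}, whose number of edges is denoted by $|f|$.

\begin{lemma}\label{spine}
Each piece $P$ has a trivalent spine $G_P$ such that every dual arc crosses $\alpha$ at most $CR$ times and every upper face is a single edge.
\end{lemma}

\begin{proof}
Remove thin collars of the upper curves. In what remains, a thin neighbourhood of $\alpha$ consists of squares at the double points and rectangles along the edges. Divide each of them by a diagonal, and triangulate the rest arbitrarily. Every edge of this triangulation crosses $\alpha$ at most twice. By Lemma \ref{cut}(2) there is a spanning forest, rooted at the vertices on the lower curves, in which the path from each vertex to its root crosses $\alpha$ at most $CR$ times.

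In each removed collar, choose a vertex and add a loop at it parallel to the upper curve, a radial edge from it to the upper curve, and diagonals triangulating the remaining polygon. By Lemma \ref{cut}(1), each of these edges can be drawn with at most $CR$ crossings.

A thin neighbourhood of the forest and the lower curves is a collar of the lower curves containing all the vertices. Take the edges that are neither in the forest nor on a lower curve, and prolong them disjointly beside the forest until they reach the lower curves. The resulting arcs cross $\alpha$ at most $CR$ times each. They cut $P$ into discs, each having at most three of its sides on these arcs, and each upper curve meets just one end of one arc.

The dual graph is therefore a spine with valences at most three, in which the upper faces are single edges. Delete its leaves repeatedly and suppress its vertices of valence two, keeping one dual arc for each resulting edge. Since $\chi(P)<0$, this gives a trivalent spine.
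\end{proof}

We call the upper faces \emph{upper loops}. Each of them is traversed exactly once by exactly one lower face, which arrives and leaves along the third edge at its vertex.

The universal covering of $G_P$ is a trivalent tree $T$. The faces lift to \emph{face lines}, which correspond to the boundary lines of the universal covering $\widetilde P$. Two distinct face lines are disjoint or share exactly one edge.

Next we tighten $\alpha$. Cut it at the boundaries of the pieces. If one of the resulting arcs, in a piece or in a complementary annulus of $\Sigma$, is homotopic relative to its endpoints into the boundary of that piece or annulus, replace it by a path in the boundary and merge it with its neighbours. The number of arcs decreases at each step, so at most $CR$ boundary paths are introduced. We end in one of three cases.

\begin{itemize}
\item[(a)] The curve consists of arcs $a_1,\dots,a_n$ in pieces, with $1\leq n\leq CR$, alternating with arcs that cross annuli from one side to the other. A lift of $a_j$ joins two distinct boundary lines, with face lines $L_j^-$ and $L_j^+$. The \emph{bridge} $b_j$ is the shortest path between these lines in $T$, or their common edge if they meet.
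\item[(b)] The curve lies in a piece and is not homotopic to a boundary curve of it. The bridge is then its axis in $T$, considered modulo the translation given by $\alpha$.
\item[(c)] The curve is homotopic to a boundary curve of a piece.
\end{itemize}

If a face line $L$ over $f$ meets a bridge in $m$ edges, we say that the bridge makes $\lambda=\lfloor m/|f|\rfloor$ \emph{laps} along $L$. The intersection is a \emph{long run} if $\lambda\geq3$.

\begin{lemma}\label{bridges}
In cases (a) and (b):
\begin{enumerate}
\item Outside their long runs, the bridges traverse each edge of each spine at most $CR$ times in total.
\item A long run with $\lambda$ laps over a face $f$ determines a spiral with at least $\lambda-1$ turns, on the corresponding side of the geodesic homotopic to $f$. Different long runs over $f$ determine different spirals.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat case (a). Case (b) is the same, with the two ends of the axis in place of $L_j^\pm$.

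1. The bridges for which $L_j^-$ meets $L_j^+$ contribute at most $n$ edges. Any edge of another bridge $b_j$ separates $L_j^-$ from $L_j^+$, so the lift of $a_j$ meets its dual arc. If this happens on a subarc of the original curve, we charge the edge to that crossing. By Lemma \ref{spine}, at most $CR$ lifts of a given edge $e$ are charged in this way.

Otherwise it happens on one of the boundary paths introduced above, and the edge lies on the face line of that path. There are at most $CR$ such paths. If the face line does not give a long run, its intersection with $b_j$ contains at most six lifts of $e$.

2. Let $e_1,\dots,e_m$ be the consecutive edges of a long run $L\cap b_j$, and let $L_h$ be the other face line through $e_h$. The generator $g$ of the stabilizer of $L$ that moves in the direction of the run sends $L_h$ to $L_{h+|f|}$. The boundary line of $L$ bounds an interval of the circle at infinity on the side of $\widetilde P$, and the pairs of endpoints of $L_1,\dots,L_m$ occur in order along it.

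The lift of the tightened curve that contains our lift of $a_j$ never crosses a lifted annulus twice. Its endpoints $\xi^-$ and $\xi^+$ therefore lie beyond the boundary lines of $L_j^-$ and $L_j^+$. Each $e_h^*$ separates these two lines, so $\xi^-$ precedes the endpoints of $L_1$ and $\xi^+$ follows those of $L_m$. For $1\leq h\leq\lambda-1$ we have $1+h|f|\leq m$, and hence
\[ \xi^-<g^h\xi^-<\xi^+<g^h\xi^+. \]
So this axis has at least $\lambda-1$ turns. The axis and the line $L$, up to covering transformations, determine both the arc $a_j$ and the run.
\end{proof}

\section{Coverings of small degree}

An \emph{immersion} $Y\to G_P$ is a locally injective map of graphs. It amounts to giving, for each edge of $G_P$, a partial bijection between the fibres over its endpoints. A \emph{closed face of degree $k$} in $Y$ is a lift of a face that first closes up after $k$ rounds. In any covering of $P$ whose spine contains $Y$, it corresponds to a boundary circle of degree $k$.

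\begin{lemma}\label{complete}
For each piece $P$, let $Y_P\to G_P$ be an immersion with at most $M$ vertices over each vertex, where $M\geq1$. Suppose that some closed faces are arranged in disjoint pairs, and that the two members of each pair have the same degree and lie over the two sides of a complementary annulus of $\Sigma$.

Then there is a covering of $\Sigma$, possibly disconnected and of degree at most $72M$, whose restriction to each $G_P$ contains $Y_P$, and in which the circles of each pair are joined by a lifted annulus. For a pair of degree $k$, any of the $k$ ways of joining them can be prescribed.
\end{lemma}

\begin{proof}
Put $N=36M$. We first build coverings of degree $N$ of the pieces that have the same cycle type on the two sides of each inner annulus.

\medskip

\noindent\textit{Step 1: closing the upper loops.} Over an upper loop, $Y_P$ defines a partial permutation. Close each of its maximal nontrivial chains into a cycle by adding one edge. We call all the resulting cycles the \emph{required cycles} of that loop. They involve at most $M$ points.

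When this has been done in all pieces, consider each inner annulus that joins an upper loop to a lower face $f$ of a piece $P'$. For each required cycle of the loop, add to $Y_{P'}$ a disjoint circle that covers $f$ with the same degree. A vertex has three corners, so each $Y_P$ now has at most $4M$ vertices over each vertex. Over each upper loop, $Y_P$ now consists of the required cycles and at most $M$ further edges, which are pairwise disjoint and have distinct endpoints.

\medskip

\noindent\textit{Step 2: covering the pieces.} Call a permutation $\sigma$ of $N$ points \emph{rich} if there are $4M$ disjoint pairs $\{x,\sigma x\}$ with $\sigma x\neq x$.

\smallskip

\noindent\textit{Claim.} Suppose that each upper loop of $P$ is assigned a rich permutation, its \emph{model}, containing disjoint cycles of the required lengths. Then $Y_P$ extends to a covering of degree $N$ in which the monodromy of each upper loop is conjugate to its model and the monodromy of each lower face is rich.

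\smallskip

Call an upper loop \emph{large} if its model moves more than $18M$ points, and \emph{small} otherwise. The model of a large loop has at least $6M$ disjoint pairs, because a cycle of length $k\geq2$ supplies $\lfloor k/2\rfloor\geq k/3$ of them. The model of a small loop has at least $18M$ fixed points.

For a set $Z$ of small loops, let $P_Z$ be $P$ with the corresponding boundary curves capped by discs, and suppose that $P_Z$ is not a disc. Then the remaining boundary curves are nontrivial in $\pi_1(P_Z)$. Lift one round of a lower face $f$ to the regular covering of $G_P$ with group $\pi_1(P_Z)$, and let $W(f,Z)$ be the image of this lift. The lift is not closed. Over each upper loop traversed by $f$, the graph $W(f,Z)$ has exactly one edge. This edge is a fixed point if the loop is in $Z$, and it has distinct endpoints otherwise.

Let $Z_0$ be the set of all small loops. If $P_{Z_0}$ is not a disc, add to $Y_P$ a family of $4M$ disjoint copies of $W(f,Z_0)$ for each lower face $f$. If $P_{Z_0}$ is a disc, there is a single lower face $f$, and since $\chi(P)<0$ there are two different small loops $x_1,x_2$. In this case add $2M$ copies of $W(f,Z_0-\{x_1\})$ and $2M$ copies of $W(f,Z_0-\{x_2\})$. In both cases, every extension of the enlarged graph to a covering of degree $N$ has rich lower faces.

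Over a vertex $v$, each added copy has at most twice as many vertices as $f$ has corners at $v$. So there are now at most $4M+24M\leq N$ vertices over $v$, and we add isolated vertices to make exactly $N$. Over the edges that are not upper loops, extend the partial bijections arbitrarily.

Over an upper loop it is enough to embed the partial permutation in the model. The required cycles use up at most $M$ of the model's pairs and at most $M$ of its fixed points. A large loop needs at most $M+4M$ further pairs, and at least $5M$ are left. A small loop needs at most $M+2M$ further pairs and $4M$ fixed points, and at least $3M$ pairs and $17M$ fixed points are left. This proves the claim.

\smallskip

Apply the claim to the pieces in order of decreasing height. If an inner annulus joins an upper loop to a lower face, that face has already been covered, by Lemma \ref{cut}(3), and we take its monodromy as the model. It is rich by the claim, and it has the required cycles by Step 1. If an inner annulus joins two upper loops, we give them a common rich model containing the required cycles of both. For an upper loop next to a collar of $\partial\Sigma_0$, any rich model with the required cycles will do.

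\medskip

\noindent\textit{Step 3: gluing.} The cycle types on the two sides of each inner annulus agree. So the given pairs extend to a matching of all the circles over it that preserves degrees, and we can join matched circles in any way we like. This gives a covering of $\Sigma_0$ of degree $N$, and finishes the proof if $\Sigma$ has boundary.

If $\Sigma$ is closed, let $\sigma^+$ and $\sigma^-$ be the monodromies on the two copies of $\lambda_0$. There is a second covering of $\Sigma_0$ of degree $N$ in which their cycle types are exchanged. When $\lambda_0$ is non-separating, compose the first covering with a homeomorphism of $\Sigma_0$ that exchanges its boundary curves, as is done in \cite{AN}. When $\lambda_0$ is separating, $\sigma^+$ and $\sigma^-$ are products of commutators, hence even. Every even permutation is a commutator in the symmetric group \cite{O}, and both components of $\Sigma_0$ have positive genus, so either type can be realized on either side.

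The disjoint union of the two coverings has the same cycle type on both copies of $\lambda_0$. Gluing as before gives a covering of $\Sigma$ of degree $2N$.
\end{proof}

The graphs to which we apply this lemma consist of bridges with some faces closed up.

\begin{lemma}\label{attach}
Let $b$ be a reduced path in $T$, and let $\mathcal L$ be a set of face lines that meet $b$. For each $L\in\mathcal L$, lying over a face $f$, let $k_L$ be an integer with $k_L|f|\geq|L\cap b|+3$, where $|L\cap b|$ counts edges. Then there is a graph immersed in $G_P$ that is the union of an embedded copy of $b$ and, for each $L\in\mathcal L$, a closed face of degree $k_L$ continuing $L\cap b$. These closed faces are distinct. If $b$ is a line and the data are invariant under a translation, so is the construction.
\end{lemma}

\begin{proof}
Let $T_0$ be the union of $b$ and the edges shared by two lines of $\mathcal L$. Each such edge touches $b$, because three subtrees that meet pairwise have a common point. So for $L\in\mathcal L$, the set $J_L=L\cap T_0$ is a segment with at most $|L\cap b|+2<k_L|f|$ edges. Join its last vertex to its first by a new path that continues the face, chosen so that the resulting cycle has $k_L|f|$ edges.

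At the ends of $J_L$, the new path leaves $T_0$ in the directions of the next edges of $L$. These edges are not in $T_0$, and so they lie on no other line of $\mathcal L$. Hence the map to $G_P$ is locally injective.
\end{proof}

\begin{theorem}\label{simple}
Every primitive curve satisfies $d(\alpha)\leq C\bigl(\sqrt{i(\alpha)+1}+t(\alpha)\bigr)$.
\end{theorem}

\begin{proof}
In case (c) the curve is simple. In the other cases, a long run with $\lambda$ laps traverses a given edge at most $2(\lambda+1)\leq4(\lambda-1)$ times, and each edge lies on at most two faces. By Lemma \ref{bridges}, the bridges traverse each edge, and therefore visit each vertex, at most $C(R+t(\alpha))$ times.

In case (b), let $Y_P$ be the circle obtained as the quotient of the bridge, and take empty graphs for the other pieces. In the covering given by Lemma \ref{complete}, this circle is embedded and is homotopic to a closed lift of $\alpha$.

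In case (a), apply Lemma \ref{attach} to each bridge $b_j$, with $\mathcal L=\{L_j^-,L_j^+\}$ and both degrees equal to $4$. This is allowed because each of these lines contains at most one edge of $b_j$. Call the result $Y_j$, and let $Y_P$ be the disjoint union of the $Y_j$ that lie over $P$. As $n\leq CR$, there are at most $M=C(R+t(\alpha))$ vertices over each vertex.

Pair the closed face of $L_j^+$ with that of $L_{j+1}^-$, with indices modulo $n$, and apply Lemma \ref{complete}. The copy of $b_j$ in $Y_j$ determines a lift $\widehat a_j$ of $a_j$ that runs between the two distinguished circles of $Y_j$. For each pair, prescribe the joining for which the arc of $\alpha$ across the annulus, lifted from the end of $\widehat a_j$, arrives at the beginning of $\widehat a_{j+1}$. Then $\alpha$ has a closed lift.

By sliding its endpoints along the boundary, we can homotope $\widehat a_j$ to the embedded arc that follows $b_j$, or to the arc dual to $b_j$ if $L_j^-$ and $L_j^+$ meet. These arcs are disjoint, because the graphs $Y_j$ are. The slides change only the twisting in the lifted annuli. Each lifted annulus is crossed at most once, and an arc that crosses an annulus can be embedded whatever its twisting. So the lift is homotopic to a simple curve.
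\end{proof}

\begin{corollary}
Every primitive curve satisfies
\[ s(\alpha)\leq d(\alpha)\leq C\sqrt{s(\alpha)(i(\alpha)+1)}\qquad\text{and}\qquad d(\alpha)\leq C\,\frac{\len(\alpha)}{\sys(\Sigma)}. \]
\end{corollary}

\begin{proof}
We have already seen the lower bound, and Lemma \ref{spirals} gives the two estimates needed for $t(\alpha)$. It remains to bound $i(\alpha)$ in terms of length. Divide the geodesic into $m\leq3\len(\alpha)/\sys(\Sigma)$ half-open segments shorter than $\sys(\Sigma)/2$. Each segment is embedded and any two meet at most once, so $i(\alpha)+1\leq m^2$.
\end{proof}

Together with the first example of Section 1, this proves the first two theorems of the introduction.

If the lift is not required to be simple, a long spiral can be wound several times around a much shorter closed face. The choice of a least non-divisor for its degree is a standard device for powers in free groups; see for instance \cite{BMM}.

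\begin{theorem}\label{potent}
For every $q\geq1$, a primitive curve $\alpha$ has an elevation of degree $q$ in a covering of degree at most $Cq\sqrt{i(\alpha)+1}$.
\end{theorem}

\begin{proof}
In case (c), apply Lemma \ref{complete} to a circle that covers the corresponding face $q$ times, with $M=3q$.

In the other cases, consider a long run with $\lambda$ laps over a face $f$. Let $k$ be the least positive integer that does not divide $(\lambda-1)\lambda(\lambda+1)(\lambda+2)$. Since the least common multiple of $1,\dots,k-1$ grows exponentially with $k$, we have $k\leq C\log(\lambda-1)$. The remainder $\lambda^*$ of $\lambda$ modulo $k$ satisfies $2\leq\lambda^*\leq k-3$.

Delete $\lambda-\lambda^*$ laps from the run, keeping its first and last edges. Different long runs overlap only in end edges, so this can be done for all of them at once. Each bridge $b$ becomes a reduced path $b^*$, which in case (a) has the same first and last edges as $b$. Each shortened run is still the whole intersection of $b^*$ with a face line. It has fewer than $(\lambda^*+1)|f|$ edges, hence at most $k|f|-3$.

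We can therefore use Lemma \ref{attach} to close each of these lines into a face of the corresponding degree $k$. In case (a) we also close the two end lines into faces of degree $4$, as before. The original bridge $b$ lifts to the resulting graph: it follows $b^*$, going an extra $(\lambda-\lambda^*)/k$ times around the closed face of each long run.

In case (a), take $q$ copies of each of these $n$ graphs. Pair and join their end faces in a single cycle that follows $\alpha^q$, as in the proof of Theorem \ref{simple}. In case (b), take the quotient of the periodic graph by the $q$-th power of its translation.

By Lemma \ref{bridges}(2) and the last inequality of Lemma \ref{spirals}, the degrees $k$ of the long runs over any one face add up to at most $CR$. Together with Lemma \ref{bridges}(1), this shows that there are at most $CqR$ vertices over each vertex. Lemma \ref{complete} now gives a covering of degree at most $CqR$ in which $\alpha^q$ has a closed lift. Its $q$ rounds start on different boundary circles in case (a), and at different vertices in case (b), so it does not close up earlier.
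\end{proof}

\begin{corollary}
Every essential curve $\alpha$, primitive or not, satisfies $r(\alpha)\leq C\sqrt{i(\alpha)+1}$.
\end{corollary}

\begin{proof}
Write $\alpha=\beta^k$ with $\beta$ primitive, and let $q$ be the least positive integer that does not divide $k$. Either $q=2$ or $(q-1)(q-2)$ divides $k$, so $q\leq3\sqrt k$. Along an elevation of $\beta$ of degree $q$, the lift of $\alpha$ is not closed. The formula $i(\beta^k)=k^2i(\beta)+k-1$ for primitive curves on orientable surfaces \cite{GS} gives $i(\alpha)+1\geq k(i(\beta)+1)$. By Theorem \ref{potent},
\[ r(\alpha)\leq Cq\sqrt{i(\beta)+1}\leq3C\sqrt{i(\alpha)+1}.\qedhere \]
\end{proof}

\end{document}
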